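\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strongly $(3+o(1))k$-connected tournaments are $k$-linked}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed graph is $k$-linked if any $k$ disjoint ordered pairs of its vertices can be joined by vertex-disjoint directed paths. Pokrovskiy proved that strong connectivity $452k$ forces a tournament to be $k$-linked, and later work brought the constant down to $21$. We give a short proof that $5k$ is enough for every $k$, and then show that $(3+o(1))k$ is enough. Neither result has a degree hypothesis, and both hold for all semicomplete digraphs, for which the constant $3$ is optimal. We also construct strongly $2.51k$-connected tournaments which are not $k$-linked, so the optimal constant for tournaments exceeds the previous lower bound of $5/2$.
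\end{abstract}

\section{Introduction}
A directed graph, or digraph, is \emph{strongly $k$-connected} if it has more than $k$ vertices and, whichever set of fewer than $k$ vertices is deleted, each remaining vertex can reach each other one along a directed path. We will usually drop the word ``strongly''. By Menger's Theorem, any two sets of $k$ vertices in such a digraph are joined by $k$ disjoint paths, but we cannot prescribe how these paths pair up the two sets. A digraph with at least $2k$ vertices is \emph{$k$-linked} if we can: for all distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$ it contains $k$ disjoint paths, the $i$th of which runs from $x_i$ to $y_i$.

How much connectivity is needed to guarantee this? For undirected graphs, Bollob\'as and Thomason \cite{BT} showed that $22k$ suffices, and Thomas and Wollan \cite{TW} improved this to $10k$. For general digraphs no amount suffices, even when $k=2$ \cite{Th91}. The question does have an answer for \emph{tournaments}, the orientations of complete graphs. Thomassen \cite{Th84} gave the first bound. K\"uhn, Lapinskas, Osthus, and Patel \cite{KLOP} lowered it to $O(k\log k)$, and their conjecture that it can be made linear was proved by Pokrovskiy.

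\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{Pokrovskiy}
A tournament of strong connectivity at least $452k$ is $k$-linked.
\end{theorem}

Meng, Rolek, Wang, and Yu \cite{MRWY} replaced $452k$ by $40k-31$. Subsequent results traded connectivity for minimum out-degree. Bang-Jensen and Johansen \cite{BJJ} required connectivity $13k-6$ and out-degree $28k-13$, and Chen, Hou, Yu, and Zhou \cite{CHYZ} required $\lceil 12.5k-6\rceil$ and $21k-14$. Zhou, Bang-Jensen, and Yan \cite{ZBY} required $3k$ and $22k$. Their theorem applies to all \emph{semicomplete} digraphs, that is, digraphs with an edge in at least one direction between any two vertices. Gir\~ao, Popielarz, and Snyder \cite{GPS} showed that connectivity $2k+1$ is enough for tournaments with sufficiently large out-degrees, and Zhou and Yan \cite{ZY} showed that the out-degree needed for this is of order $k^2$. If only connectivity is assumed, the best bound which these results give is $21k-14$.

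Our first result improves this with a proof of less than a page.

\begin{theorem}\label{Five}
Every strongly $5k$-connected semicomplete digraph is $k$-linked.
\end{theorem}

Our main result determines the asymptotically correct constant for semicomplete digraphs.

\begin{theorem}\label{Three}
For every $\eps>0$ there is a $k_0$ such that, for all $k\geq k_0$, every strongly $(3+\eps)k$-connected semicomplete digraph is $k$-linked. In particular this holds for tournaments.
\end{theorem}

To see that $3$ is optimal, take the complete digraph on $3k-1$ vertices and delete $k$ disjoint edges $x_iy_i$. The result is semicomplete and $(3k-3)$-connected. It is not $k$-linked, since each of the $k$ paths needs one of the other $k-1$ vertices. This is the directed form of a well-known undirected example (see \cite{GPS}).

The example is not a tournament. For tournaments, Gir\~ao, Popielarz, and Snyder \cite{GPS} showed that connectivity $2.5k-1$ is not enough for even $k\geq 6$. The exact answer for $k=2$ is $5$, by a theorem of Bang-Jensen \cite{BJ}. One might therefore guess that the right constant is $5/2$, but this is not the case.

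\begin{theorem}\label{Lower}
For all sufficiently large $k$ there is a strongly $2.51k$-connected tournament which is not $k$-linked.
\end{theorem}

Theorem~\ref{Three} is proved by rounding a fractional solution. We first contract edges until only $O(k)$ vertices remain. Each pair $x_i,y_i$ is joined by more than $k$ internally disjoint paths avoiding the other pairs, so a fractional linkage exists. Flow along edges in dense parts of the digraph can be spread thinly and rounded by the nibble method. The difficulty lies with the remaining edges. The key step, Lemma~\ref{Pseudoforest}, shows that we need only a subgraph of these in which every component has at most one cycle. Such a subgraph can be cut into pieces of bounded size, which we round independently. This links almost all of the pairs, and Theorem~\ref{Five} deals with the rest.

Our results do not determine the best constant for tournaments, which lies between $2.51$ and $3$. The proof of Theorem~\ref{Three} also uses the Regularity Lemma, and so gives poor control of the error term.

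\begin{problem}
Is there an $\eps>0$ such that, for large $k$, all strongly $(3-\eps)k$-connected tournaments are $k$-linked? Is connectivity $3k+O(1)$ enough for semicomplete digraphs?
\end{problem}

\section{Proof of Theorem~\ref{Five}}
Digraphs have no loops or repeated edges, but may contain both $uv$ and $vu$. Paths are directed and may consist of a single vertex. A \emph{separation} of a digraph $D$ is a partition $(L,S,R)$ of $V(D)$, with $L$ and $R$ nonempty, such that no edge goes from $L$ to $R$. Its \emph{order} is $|S|$. Thus $D$ is $c$-connected when $|D|\geq c+1$ and every separation has order at least $c$. We use this definition for non-integer $c$ as well.

The vertices $x_1,\dots,x_k,y_1,\dots,y_k$ which we wish to link are called \emph{terminals}. Whenever terminals are given, $V$ denotes the set of all other vertices, and
$$A_i=N^+(x_i)\cap V,\qquad B_i=N^-(y_i)\cap V.$$

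As in \cite{GPS}, we will lead the $x_i$ to a common set and use Menger's Theorem to get from there to the $y_i$. The saving comes from choosing this set to have as few out-neighbours as possible.

\begin{proof}[Proof of Theorem~\ref{Five}]
We use induction on $k$, the case $k=1$ being trivial. Let $D$ be semicomplete and $5k$-connected, and fix the terminals. Then $D[V]$ is $3k$-connected and $|A_i|,|B_i|\geq 3k$. For $U\subseteq V$, let $N[U]$ consist of $U$ and all out-neighbours in $V$ of vertices of $U$. If $N[A_1]$ meets $B_1$, there is a path from $x_1$ to $y_1$ with at most four vertices and no other terminals. We delete it and apply induction. So assume that $N[A_1]\cap B_1=\emptyset$.

Among all $U\subseteq V$ with $|U|\geq 2k$, choose one minimizing $|N[U]|$, and let $W=V\setminus N[U]$. Every vertex of $W$ sends an edge to every vertex of $U$, and $|W|\geq |V\setminus N[A_1]|\geq 3k$.

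An \emph{escape path} for $i$ is a path in $D[V]$ on at most three vertices, which starts in $A_i$ and meets $W$ precisely in its last vertex. Choose disjoint escape paths for as many different indices as possible, say $t$. Subject to this, make the set $Z$ of their vertices as small as possible. We claim that $t=k$.

Suppose that the index $i$ has no path. If $A_i$ contained a vertex of a chosen path other than its first, we could replace that path by a shorter escape path for $i$. Hence $U'=A_i\setminus Z$ has at least $2k$ vertices. Put
$$K=N[U']\setminus Z,\qquad K'=N[K]\setminus (K\cup Z).$$
By the maximality of $t$, the set $K\cup K'$ is disjoint from $W$. Therefore $K'\cup Z$ separates $K$ from the nonempty set $W\setminus Z$ in $D[V]$, and $|K'|+|Z|\geq 3k$. Exactly $t$ vertices of $Z$ lie in $W$, so
$$|N[U]|\geq |K|+|K'|+|Z|-t\geq |K|+3k-t.$$
On the other hand, no edge goes from $U'$ to the last vertex of a chosen three-vertex path, since that edge could replace the path. So $N[U']$ contains at most two vertices of each chosen path, and $|N[U']|\leq |K|+2t$. As $t<k$, this contradicts the choice of $U$, proving the claim.

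A vertex of an escape path can lie in $U$ only if it is the first of three, so $|U\setminus Z|\geq k$. Deleting $Z$ and $x_1,\dots,x_k$ from $D$ leaves a $k$-connected digraph. By Menger's Theorem it contains disjoint paths $Q_1,\dots,Q_k$, where $Q_i$ starts in $U\setminus Z$ and ends at $y_i$. The last vertex of the escape path for $i$ sends an edge to the start of $Q_i$. So $x_i$, followed by its escape path, followed by $Q_i$, is the required path from $x_i$ to $y_i$.
\end{proof}

\section{Proof of Theorem~\ref{Three}}
For disjoint sets $L,R$ of vertices in a digraph, an edge \emph{crosses} $(L,R)$ if it goes from $L$ to $R$. Let $e(L,R)$ be the number of such edges, and let $f(L,R)$ be $e(L,R)$ plus the number of vertices outside $L\cup R$. By Menger's Theorem, a digraph with at least two vertices is $c$-connected exactly when $f(L,R)\geq c$ for all disjoint nonempty $L,R$. We have the standard inequality
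\begin{equation}\label{Submodular}
f(L\cap L',R\cup R')+f(L\cup L',R\cap R')\leq f(L,R)+f(L',R').
\end{equation}
Indeed each vertex contributes equally to the two sides, and each edge contributes at least as much to the right as to the left. In particular, when equality holds, every edge crossing $(L,R)$ crosses one of the two pairs on the left.

We will often use the fact that, for a positive integer $t$, a semicomplete digraph has fewer than $2t$ vertices of out-degree less than $t$, and likewise for in-degrees. This follows by counting the edges among those vertices.

\subsection*{Reducing the number of vertices}
To \emph{contract} a vertex $w$ along an edge $vw$, add an edge from $v$ to every out-neighbour of $w$ other than $v$, and delete $w$. Contraction of $w$ along an edge $wv$ is defined in the same way with all directions reversed. A \emph{reduction} of $D$ is a digraph obtained from it by contractions and vertex deletions. A reduction of a semicomplete digraph is semicomplete. A family of disjoint paths uses at most one of the edges added by a contraction, and that edge can be rerouted through $w$. So if a reduction of $D$ contains the terminals and links them, then so does $D$.

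\begin{lemma}\label{Contractible}
Let $1\leq g\leq c$ be integers. Let $D$ be a $c$-connected semicomplete digraph with more than $6c$ vertices and all in- and out-degrees at least $c+g-1$. Then, with at most $16c^2/g$ exceptions, each vertex can be contracted along some edge so that the result is $c$-connected.
\end{lemma}
\begin{proof}
Call a separation $(L,S,R)$ \emph{tight} if $|S|=c$. Each vertex of $S$ then has an in-neighbour in $L$ and an out-neighbour in $R$. If two tight separations have $L\cap L'\neq\emptyset$ and $R\cap R'\neq\emptyset$, then both pairs on the left of (\ref{Submodular}) define tight separations.

Let $\Lambda$ be the set of vertices of out-degree less than $2c$, so $|\Lambda|\leq 4c$. Consider the tight separations with $L\subseteq\Lambda$, which include all those with $|L|\leq c$. Any two of them have $R\cap R'\neq\emptyset$, since $|D|>6c$. Hence the maximal sets $L$ among them are pairwise disjoint. Each has at least $g$ vertices by the degree condition, so there are at most $4c/g$ of them. It follows that the sets $S$ of all the tight separations with $L\subseteq \Lambda$ cover at most $4c+4c^2/g\leq 8c^2/g$ vertices. By symmetry, all but $16c^2/g$ vertices $w$ have the property that every tight separation with $w\in S$ has $|L|,|R|>c$.

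Fix such a $w$, and take two tight separations with $w\in S\cap S'$. If $L\cap L'$ were empty, there would be a vertex in $L\cap R'$ and a vertex in $L'\cap R$, and these would be non-adjacent. So $L\cap L'\neq\emptyset$, and similarly $R\cap R'\neq\emptyset$. Thus the sets $L$ of the tight separations with $w\in S$ are closed under intersection, and $w$ has an in-neighbour $v$ lying in all of them. (If there are none, let $v$ be any in-neighbour.)

Contract $w$ along $vw$. If the result had a separation $(L,S,R)$ of order less than $c$, then $(L,S\cup\{w\},R)$ would be tight in $D$. But then $v\in L$ and $w$ has an out-neighbour in $R$, so the contraction creates an edge from $L$ to $R$, a contradiction.
\end{proof}

With $g=1$, this reduces the number of vertices to $O(c^2)$. To reach $O(c)$ we must keep the degrees large while contracting. We will pay for this with a small random set of vertices, which the next lemma shows that we can afford. The use of out-degrees to locate separations in its proof follows Pilipczuk \cite{Pil}.

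\begin{lemma}\label{RandomDeletion}
Let $0<\eps<1$ and $p=2000^{-1/\eps}$. Let $D$ be a $c$-connected semicomplete digraph with at most $17c^2$ vertices, and let $Z$ contain each vertex independently with probability at most $p$. Then $D-Z$ is $(1-\eps)c$-connected with probability tending to $1$ as $c\to\infty$.
\end{lemma}
\begin{proof}
Call a separation $(L,S,R)$ \emph{minimal} if every vertex of $S$ has an in-neighbour in $L$ and an out-neighbour in $R$. We count the minimal separations with $|L|=\ell$ and $|S|=s$. Fix a spanning tournament $T$ of $D$. Let $V_-$, $V_0$ and $V_+$ be the sets of vertices whose out-degree in $T$ is less than $\ell$, in $[\ell,\ell+s)$, and at least $\ell+s$ respectively. For any of the separations being counted, $V_-\cap R=V_+\cap L=\emptyset$. A vertex of $V_0\cap L$ has in-degree less than $s$ in $T[L]$, and a vertex of $V_0\cap R$ has out-degree less than $s$ in $T[R]$. So $|V_0|\leq 5s$, and there are at most $3^{5s}$ ways to divide $V_0$ among $L$, $S$ and $R$.

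Given this division, the separation is determined by $S\setminus V_0$. This set is an inclusion-minimal vertex cover of the edges of $D$ from $V_-\cup(V_0\cap L)$ to $V_+\cup(V_0\cap R)$. A graph has at most $2^s$ minimal vertex covers of size at most $s$, since each is found by repeatedly selecting one end of the first uncovered edge. Summing over $\ell$, there are at most $17c^2\cdot 486^s$ minimal separations of order $s$.

For each of them, $|S\cap Z|>\eps s$ has probability at most $2^sp^{\eps s}=1000^{-s}$. Summing over $s\geq c$, with high probability $|S\setminus Z|\geq(1-\eps)c$ for every minimal separation. If $(L',S',R')$ is a separation of $D-Z$, then $S'\cup Z$ contains the set $S$ of a minimal separation of $D$, and so $|S'|\geq(1-\eps)c$. Finally, $|D-Z|\geq (1-\eps)c+1$ with high probability by Chernoff's inequality.
\end{proof}

\begin{lemma}\label{Reduction}
For every $0<\eps<1/4$ there is a $C$ such that the following holds for all large integers $c$. If $D$ is a $c$-connected semicomplete digraph and $X$ is a set of at most $c$ vertices, then $D$ has a $(1-2\eps)c$-connected reduction which contains $X$ and has at most $Cc$ vertices.
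\end{lemma}
\begin{proof}
By Lemma~\ref{Contractible} with $g=1$, we may assume that $|D|\leq 17c^2$. We may also assume that $|D|>7c$.

We first find a dominating set by a standard reweighting argument. Give every vertex weight $1$, and repeat the following $3c$ times. Choose a new vertex $u$ which, together with its unchosen in-neighbours, carries at least half of the weight of the unchosen vertices. Such a $u$ exists by averaging, as $D$ is semicomplete. Then halve the weights of the in-neighbours of $u$. Each round multiplies the total unchosen weight by at most $3/4$. At the end, an unchosen vertex with $d$ chosen out-neighbours has weight $2^{-d}\leq 17c^2(3/4)^{3c}\leq 2^{-c}$, so $d\geq c$. Doing the same with directions reversed and adding $X$, we get a set $Q_1\supseteq X$ with $|Q_1|\leq 7c$ such that every vertex outside $Q_1$ has at least $c$ out-neighbours and $c$ in-neighbours in $Q_1$.

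For each $v\in Q_1$ fix two \emph{lists}, one of $c$ out-neighbours and one of $c$ in-neighbours of $v$. Let $p$ be as in Lemma~\ref{RandomDeletion}, and let $\gamma=p\eps/2$. Let $Q$ consist of $Q_1$ and all vertices lying in more than $\gamma c$ lists, so that $|Q|\leq 7c+14c/\gamma$. A list is \emph{bad} if it has more than $\eps c$ vertices outside $Q$. Put each vertex outside $Q$ into $Z$ independently with probability $p$. By Lemma~\ref{RandomDeletion} and Chernoff's inequality, we can fix $Z$ so that $D-Z$ is $(1-\eps)c$-connected and every bad list has at least $\gamma c$ vertices in $Z$. Each vertex of $Z$ is in at most $\gamma c$ lists, so by Hall's Theorem the bad lists have distinct representatives in $Z$.

If $w$ represents the list of out-neighbours of $v$, contract it along $vw$. If it represents the list of in-neighbours of $v$, contract it along $wv$. Delete the rest of $Z$. The resulting digraph has $D-Z$ as a spanning subgraph, and each of its vertices has at least $(1-\eps)c$ out-neighbours and $(1-\eps)c$ in-neighbours in $Q$. This degree property survives the contraction of vertices outside $Q$. So we can apply Lemma~\ref{Contractible} repeatedly, with connectivity $\lceil(1-2\eps)c\rceil$ and $g=\lfloor\eps c\rfloor$, contracting vertices outside $Q$ until at most $|Q|+16c^2/g$ vertices remain.
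\end{proof}

\subsection*{Dense and sparse edges}
The next lemma selects the edges which we will regard as dense.

\begin{lemma}\label{Dense}
For every $\delta>0$ there is a $\rho>0$ such that the following holds for large $n$. Every digraph $G$ on at most $n$ vertices has a spanning subgraph $G_0$, missing at most $\delta^2n^2$ of its edges, such that whenever $e_G(L,R)\leq\rho n^2$, some set of at most $\delta n$ vertices meets every edge of $G_0$ from $L$ to $R$.
\end{lemma}
\begin{proof}
Adding isolated vertices, assume that $|G|=n$. Form an undirected graph with two vertices $v^+,v^-$ for each vertex $v$ of $G$, and an edge $u^+v^-$ for each edge $uv$. Apply Szemer\'edi's Regularity Lemma \cite{Sz} with a parameter $\xi$ which is small in terms of $\delta$. It gives an exceptional set of at most $2\xi n$ vertices, and between $1/\xi$ and $M=M(\xi)$ clusters of a common size $m\geq n/M$, all but a $\xi$ proportion of whose pairs are $\xi$-regular. Let $G_0$ consist of the edges lying in $\xi$-regular pairs of density at least $2\xi$. This discards $O(\xi n^2)$ edges.

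Given $L$ and $R$, select each $u\in L$ for which the cluster of $u^+$ contains fewer than $\xi m$ vertices of $L^+=\{v^+:v\in L\}$. Select vertices of $R$ in the same way, using $R^-$. At most $4\xi n\leq\delta n$ vertices are selected. If they miss an edge of $G_0$ from $L$ to $R$, then the regularity of the pair containing that edge gives $e_G(L,R)\geq\xi^3m^2$. So any $\rho<\xi^3/M^2$ will do.
\end{proof}

We now show that connectivity can be restored by adding back a set of edges which is almost a forest. The treatment of two edges with a common tail is adapted from Mader's work on minimally connected digraphs \cite{Mader}. The additional point here is that near-semicompleteness also controls two consecutive edges.

\begin{lemma}\label{Pseudoforest}
Let $c,t$ be positive integers and $d=2c+t+1$. Let $D'$ be a $c$-connected digraph on a set $V$, and let $G_0$ be a digraph on a disjoint union $V\cup Z$, where $|Z|\leq c$. Suppose that in $G_0$
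\begin{itemize}
\item each vertex of $V$ has in- and out-degree at least $d$, and is non-adjacent to at most $t$ other vertices of $V$;
\item each vertex of $Z$ has at least $c$ in-neighbours and $c$ out-neighbours in $V$.
\end{itemize}
Then there is a set $H$ of edges of $D'$ such that $G_0+H$ is $c$-connected, and every component of the underlying multigraph of $H$ has at most one cycle.
\end{lemma}
\begin{proof}
Adding all the edges of $D'$ makes $G_0$ $c$-connected. Let $H$ be a minimal set of edges of $D'$ which does so. In particular, no edge of $H$ is in $G_0$. It is enough to assign each edge of $H$ to one of its ends so that no vertex receives two edges, since then no component has more edges than vertices.

We evaluate $f$ in $G_0+H$, and call a pair $(L,R)$ of disjoint nonempty sets \emph{tight} if $f(L,R)=c$. By minimality, every edge of $H$ crosses a tight pair. If $(L,R)$ is tight and $u\in L\cap V$, then $d\leq |L|-1+c$, so $|L|>d-c$. Moreover $u$ sends at most one edge to $R$, as otherwise $f(L\setminus\{u\},R)<c$. The corresponding statements hold for vertices of $R\cap V$.

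Suppose that distinct edges $uv,uv'\in H$ cross tight pairs $(L,R)$ and $(L',R')$ respectively. The pair $(L\cap L',R\cup R')$ is not tight, because $u$ sends two edges across it. By (\ref{Submodular}), $f(L\cup L',R\cap R')<c$, which forces $R\cap R'=\emptyset$. Also $u$ sends no edge of $G_0$ to $R\cup R'$. As $u$ has at least $d$ out-neighbours in $G_0$, more than $c$ of which are in $V$, we obtain
\begin{equation}\label{CommonTail}
|R|+|R'|\leq |G_0|-d\qquad\text{and}\qquad |R\cap V|+|R'\cap V|<|V|-c.
\end{equation}
The same inequalities hold for $L$ and $L'$ when two edges of $H$ share a head.

Since $|R|,|R'|>d-c$, the first inequality gives $|G_0|>3d-2c$. So if $|G_0|\leq 3d-2c$, then no two edges of $H$ share a tail, and we assign every edge to its tail.

We may therefore assume that $|V|>3d-3c$, and so $\theta=(|V|-c)/2$ exceeds $c+t$. Call an edge of $H$ \emph{low} if it crosses some tight pair with $|R\cap V|\geq\theta$, and \emph{high} otherwise. A tight pair crossed by a high edge has $|L\cap V|>\theta$. Assign low edges to their tails and high edges to their heads. By the second inequality in (\ref{CommonTail}) and its counterpart for heads, no vertex receives two low edges or two high edges.

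Suppose that $v$ receives a high edge $uv$ and a low edge $vw$. Let them cross tight pairs $(L,R)$ and $(L',R')$ respectively, with $|L\cap V|,|R'\cap V|\geq\theta$. In $G_0$, the vertex $v$ has no edge from $L$ and no edge to $R'$, so $|L\cap R'\cap V|\leq t$. At most $c$ vertices lie outside $L'\cup R'$, and $\theta>c+t$, so $L\cap L'\neq\emptyset$. In the same way $R\cap R'\neq\emptyset$. Hence equality holds in (\ref{Submodular}), both pairs on its left are tight, and $uv$ crosses one of them. Since $v\notin R'$, it crosses $(L\cap L',R\cup R')$. This makes $uv$ low, a contradiction.
\end{proof}

\subsection*{Linking almost all of the pairs}
An \emph{$r$-weighting} of a finite set $\Omega$ assigns a weight $w(e)\geq0$ to each nonempty $e\subseteq\Omega$ with $|e|\leq r$. We write $\|w\|$ for the total weight, $w[x]$ for the weight of the sets containing $x$, and $w[x,y]$ for the weight of the sets containing two distinct elements $x$ and $y$. We need Kahn's fractional form of the Frankl--R\"odl--Pippenger Theorem.

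\begin{theorem}[Kahn, \cite{Kahn}]\label{Nibble}
For all $r$ and $\gamma>0$ there is an $\alpha>0$ such that, if an $r$-weighting satisfies $w[x]\leq1$ and $w[x,y]\leq\alpha$ for all $x\neq y$, then there are at least $(1-\gamma)\|w\|$ pairwise disjoint sets of positive weight.
\end{theorem}

We will apply it after making independent local choices. A two-stage argument of this kind was used by Kahn and Kayll \cite{KK}.

\begin{lemma}\label{Rounding}
For all $r,h$ and $\delta>0$ there is an $\alpha>0$ with the following property. Let $\Omega$ be partitioned into blocks of size at most $h$. Let $\Omega'$ be a random subset of $\Omega$ whose intersections with the blocks are independent, and let $q(x)=\mathbb P(x\in\Omega')$. Suppose that an $r$-weighting satisfies $w[x]\leq q(x)$ and $w[x,y]\leq\alpha$ for all $x\neq y$. Then some possible outcome of $\Omega'$ contains at least $\|w\|-\delta|\Omega|$ pairwise disjoint sets of positive weight.
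\end{lemma}
\begin{proof}
Let $\gamma=\min(\delta,1)/4$, and let $\alpha$ be small in terms of $r,h,\gamma$. Give weight zero to every set which has an element with $q(x)<\gamma$ or two elements in one block. This loses weight at most $(\gamma+h\alpha)|\Omega|\leq2\gamma|\Omega|$. For the remaining sets, let $w'(e)=w(e)/\prod_{x\in e}q(x)$ if $e\subseteq\Omega'$, and let $w'$ be zero in all other cases. Then $\mathbb E\,w'(e)=w(e)$, and always $w'[x,y]\leq\alpha\gamma^{-r}$.

Condition on $x\in\Omega'$. The mean of $w'[x]$ is then $w[x]/q(x)\leq1$. For sets $e,e'$ containing $x$, the variables $w'(e)$ and $w'(e')$ are independent unless $e$ and $e'$ meet a common block other than that of $x$. For a given $e$, the sets $e'$ of this kind have total weight at most $rh\alpha$. So the variance of $w'[x]$ is at most $rh\alpha\gamma^{-2r}\leq\gamma^2$. It follows, with or without the conditioning, that the excess $\max(w'[x]-1,0)$ has expectation at most $\gamma$.

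We can make every $w'[x]$ at most $1$ by decreasing weights, at a cost of at most the sum of the excesses. For some outcome, the weight which is left is at least the original total minus $3\gamma|\Omega|$. It is also at most $|\Omega|$, so applying Theorem~\ref{Nibble} loses at most a further $\gamma|\Omega|$.
\end{proof}

\begin{lemma}\label{Almost}
Let $\eps,\mu>0$ and let $n$ be large in terms of them. Let $D$ be a $(3k+\eps n)$-connected semicomplete digraph on at most $n$ vertices, with terminals $x_1,\dots,x_k,y_1,\dots,y_k$. Then all but at most $\mu n$ of the pairs $x_i,y_i$ can be joined by disjoint paths from $x_i$ to $y_i$ whose internal vertices lie in $V$.
\end{lemma}
\begin{proof}
Set
$$\delta=\min(\eps,\mu,1)/20,\quad s=\lceil2/\delta\rceil,\quad h=(s+1)^s,\quad r=\lceil4/\delta\rceil,\quad\gamma=\delta/(4h).$$
Let $\alpha$ be given by Lemma~\ref{Rounding} for $r+1$, $h$ and $\delta/h$, and let $\eta=\alpha\gamma/(4r)$.

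\medskip\noindent\emph{Step 1: an auxiliary digraph.}
Form $G$ from $D[V]$ by adding, for each $i$, a vertex $z_i$ with out-neighbourhood $A_i$ and in-neighbourhood $B_i$. In passing from $D$ to $G$, a vertex of $V$ loses only its edges to the $x_i$ and from the $y_i$. So its in- and out-degree in $G$ are at least $2k+\eps n$. Moreover $D[V]$ is $(k+\eps n)$-connected, and $|A_i|,|B_i|\geq k+\eps n$.

Take $G_0$ and $\rho$ from Lemma~\ref{Dense}. Delete the at most $2\delta n$ vertices which are incident with more than $\delta n$ edges of $G$ not in $G_0$. Each remaining in- or out-degree in $G_0$ is within $3\delta n$ of its original value in $G$. So Lemma~\ref{Pseudoforest} applies to what is left of $G_0$ and $D[V]$, with $c=k+\lceil4\delta n\rceil$ and $t=\lceil\delta n\rceil$. Let $H$ be the resulting set of edges.

By deleting at most $2n/s\leq\delta n$ further vertices of $V$, we can make every component of $H$ have at most $s$ vertices. Indeed, first delete a vertex from the cycle, if there is one, in each component with more than $s$ vertices. Then root the resulting trees, and repeatedly delete a deepest vertex whose subtree has more than $s$ vertices.

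From now on $G,G_0,H,V,A_i,B_i$ refer to what remains after all these deletions. Let $I$ be the set of indices $i$ for which $z_i$ remains. Then $|I|\geq k-2\delta n$, and we may assume that $I\neq\emptyset$. The spanning subgraph $G_0+H$ of $G$ is $(k+3\delta n)$-connected. In particular $|A_i|,|B_i|\geq k+3\delta n$ for $i\in I$.

A \emph{segment} is a path in $G$ all of whose edges are in $H$. Each single vertex is a segment, and the only segment containing $z_i$ is $z_i$ itself. Let $\Omega$ be the set of segments, divided into blocks according to the components of the spanning subgraph with edge set $H$. Each block has size at most $h$, and $|\Omega|\leq hn$.

\medskip\noindent\emph{Step 2: a flow for each pair.}
Fix $i\in I$, and let $m=k+\lceil\delta n\rceil$. In $G-z_i$, give each vertex capacity $1$, each edge of $H$ infinite capacity, and every other edge capacity $\eta$. We claim that there is a flow of value $m$ from $A_i$ to $B_i$.

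If not, by the Max-Flow Min-Cut Theorem we can destroy all paths from $A_i$ to $B_i$ by deleting a set $S$ of vertices and a set $E$ of edges outside $H$, where $|S|+\eta|E|<m$. After this deletion, let $L$ be the set of vertices reachable from $A_i\setminus S$, and let $R$ be the set of all other remaining vertices. Every edge of $G$ from $L$ to $R$ is in $E$, and $|E|\leq n/\eta\leq\rho n^2$. So at most $\delta n$ vertices cover the edges of $G_0+H$ from $L$ to $R$. Together with $S$ and $z_i$, they form a set of fewer than $k+3\delta n$ vertices meeting every path from $A_i$ to $B_i$ in $G_0+H$. This is a contradiction.

Choose such a flow with acyclic support. By the integrality of flow polytopes, it is a convex combination of integral flows of value $m$ which lie within this support and respect the vertex capacities. In other words, there is a random family $\mathcal P_i$ of $m$ disjoint paths from $A_i$ to $B_i$, contained in a fixed acyclic subgraph of $G-z_i$, which uses each edge outside $H$ with probability at most $\eta$. Removing the edges outside $H$ breaks $\mathcal P_i$ into a random set $\Omega_i$ of vertex-disjoint segments. Let $p_i(\sigma)=\mathbb P(\sigma\in\Omega_i)$.

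\medskip\noindent\emph{Step 3: removing correlations.}
Define a random walk on segments as follows. It starts at $\sigma$ with probability
$$\tfrac1m\,\mathbb P(\sigma\text{ is the first segment of a path in }\mathcal P_i).$$
From $\sigma$ it moves to $\tau$ with probability
$$\mathbb P(\tau\text{ immediately follows }\sigma\text{ on a path in }\mathcal P_i\mid\sigma\in\Omega_i),$$
and it stops with the remaining probability. By acyclicity, the walk traces a path from $A_i$ to $B_i$. Induction along a topological ordering shows that it visits $\sigma$ with probability $p_i(\sigma)/m$. Give each possible walk a weight of $m$ times its probability.

Discard the walks with more than $r$ segments. Since $\sum_\sigma p_i(\sigma)\leq n$, they have weight at most $n/r$. Discard also the walks which visit a segment with $p_i(\sigma)<\gamma$. They have weight at most $\gamma hn$. The retained walks have total weight at least $k+\delta n/2$. A step from a segment with $p_i(\sigma)\geq\gamma$ to any specified segment has probability at most $\eta/\gamma$. The walks through a given segment have weight at most $1$, and a retained walk takes at most $r$ further steps. Hence the retained walks which visit two given segments have weight at most $2r\eta/\gamma=\alpha/2$.

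\medskip\noindent\emph{Step 4: deciding which pair a walk serves.}
Consider a retained walk. Whenever the path it traces passes through a vertex $z_j$, it does so along a subpath $bz_ja$ with $b\in B_j$ and $a\in A_j$. If $ab$ is an edge of $D$ for some such subpath, \emph{label} the walk with one such $j$. Otherwise, since $D$ is semicomplete, every such subpath can be replaced by the edge $ba$, and we label the walk with $i$. In both cases, the vertices in $V$ of a walk with label $j$ contain a path of $D$ from $A_j$ to $B_j$.

Associate with a walk of label $j$ the subset of $\Omega$ consisting of $z_j$ and the segments of the walk which lie in $V$. Adding up the weights of the walks associated with each set gives an $(r+1)$-weighting $w_i$ of $\Omega$. Every set of positive weight contains exactly one of the $z_j$. For distinct $\sigma,\tau\in\Omega\setminus\{z_i\}$ we have
$$w_i[\sigma]\leq p_i(\sigma)\leq1\qquad\text{and}\qquad w_i[\sigma,\tau]\leq\alpha/2.$$
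Also $\sum_{j\in I}w_i[z_j]\geq k+\delta n/2$, and therefore $w_i[z_i]\geq\delta n/2$.

We now combine the weightings for different $i$. Given nonnegative numbers $(t_j)_{j\in I}$, choose $i$ with $t_i$ largest. As $w_i[z_j]\leq1$ for $j\neq i$,
$$\sum_{j\in I}t_j\big(w_i[z_j]-1\big)\geq t_i\sum_{j\in I}\big(w_i[z_j]-1\big)\geq0.$$
By the Minimax Theorem, there is a probability distribution $(\lambda_i)_{i\in I}$ such that $\phi_j=\sum_i\lambda_iw_i[z_j]$ is at least $1$ for every $j\in I$. For a set $e$ containing exactly one $z_j$, put $w(e)=\phi_j^{-1}\sum_i\lambda_iw_i(e)$, and give all other sets weight zero. Then $w[z_j]=1$, $\|w\|=|I|$, and $w[\sigma]\leq\sum_i\lambda_ip_i(\sigma)$ for each segment $\sigma$ in $V$. For distinct segments $\sigma,\tau$ in $V$ we have $w[\sigma,\tau]\leq\alpha/2$. Since $\phi_j\geq\lambda_j\delta n/2$, we also have
$$w[z_j,\sigma]\leq\frac\alpha2+\frac{\lambda_j}{\phi_j}\leq\frac\alpha2+\frac2{\delta n}\leq\alpha.$$

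\medskip\noindent\emph{Step 5: rounding.}
Put every $z_j$ with $j\in I$ into $\Omega'$. For each of the other blocks independently, choose $i$ with probability $\lambda_i$, take a fresh sample of $\Omega_i$, and put its segments from that block into $\Omega'$. The segments in $\Omega'$ are always vertex-disjoint, and $\mathbb P(\sigma\in\Omega')\geq w[\sigma]$ for every $\sigma\in\Omega$. By Lemma~\ref{Rounding}, some outcome contains at least $|I|-\delta n\geq k-\mu n$ disjoint sets of positive weight. These have different labels and share no vertices of $V$. The set with label $j$ supplies a path from $A_j$ to $B_j$ in $D[V]$, to which we add $x_j$ and $y_j$.
\end{proof}

\subsection*{Linking the remaining pairs}
The pairs missed by Lemma~\ref{Almost} will be linked through a set reserved in advance.

\begin{lemma}\label{Reservoir}
Let $0<\eps<1$, let $n$ be large, and let $s=\lfloor\eps^2n/20\rfloor$. Let $D$ be a semicomplete digraph on at most $n$ vertices, and let $V\subseteq V(D)$. Suppose that $D[V]$ is $2\eps n$-connected, and that every vertex of $D$ has at least $2\eps n$ in-neighbours and $2\eps n$ out-neighbours in $V$. Then there is a set $Z\subseteq V$ with $|Z|\leq\eps n$ such that $D[Z\cup X]$ is $s$-connected for every $X\subseteq V(D)$.
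\end{lemma}
\begin{proof}
By choosing each vertex of $V$ with probability $\eps/4$, we find a set $Z_0$ of size at most $\eps n/2$ in which every vertex of $D$ has at least $5s$ in-neighbours and $5s$ out-neighbours. Let $T$ be a spanning tournament of $D[Z_0]$. Order $Z_0$ by increasing out-degree in $T$, and let $U$ and $W$ be the sets of its first $s$ and last $s$ vertices.

After deleting up to $\eps n/2$ vertices, $D[V]$ is still $\eps n$-connected, so by Menger's Theorem any vertex can reach any other by a path with at most $1/\eps$ internal vertices. As $s(2+1/\eps)\leq\eps n/2$, we can greedily choose $s$ disjoint paths of this kind from $U$ to $W$. Let $Z$ consist of $Z_0$ and the vertices of these paths.

Suppose that $D[Z\cup X]$ has a separation $(L,S,R)$ with $|S|<s$, and let $L_0=L\cap Z_0$. Considering the out-neighbours of a vertex of $L$ shows that $|L_0|>4s$. All but at most $2s$ vertices of $L_0$ have in-degree at least $s$ in $T[L_0]$, and so have out-degree less than $|L_0|$ in $T$. Every vertex of $R\cap Z_0$ has out-degree at least $|L_0|$ in $T$. Hence $U\cap R=\emptyset$, and symmetrically $W\cap L=\emptyset$. So all $s$ paths meet $S$, a contradiction.
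\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{Three}]
We may assume that $\eps\leq1$. Fix the terminals, and apply Lemma~\ref{Reduction} with $\eps/16$ in place of $\eps$, with $c=\lceil(3+\eps)k\rceil$, and with $X$ the set of terminals. It is then enough to link the terminals in a $(3+\eps/2)k$-connected semicomplete digraph $D$ on at most $n=Ck$ vertices, where the integer $C$ depends only on $\eps$. Writing $\eps'=\eps/(4C)$, the digraph $D$ is $(3k+2\eps'n)$-connected.

Apply Lemma~\ref{Reservoir} with $\eps'$ to obtain a set $Z$ of at most $\eps'n$ non-terminals. Then $D-Z$ is $(3k+\eps'n)$-connected. Let $\mu=(\eps')^2/200$. By Lemma~\ref{Almost}, we can link all but at most $\mu n$ of the pairs in $D-Z$, without using the set $X'$ of terminals of the remaining pairs. The digraph $D[Z\cup X']$ is $5\mu n$-connected, so Theorem~\ref{Five} links the remaining pairs inside it.
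\end{proof}

\section{Proof of Theorem~\ref{Lower}}
We construct a random tournament containing a set $K$ of fewer than $2.2k$ vertices, in which four fifths of the pairs need two vertices of $K$ each, and the others need three.

\begin{proof}[Proof of Theorem~\ref{Lower}]
It is enough to find $(252-o(1))m$-connected tournaments which are not $100m$-linked, and then take $m=\lfloor k/100\rfloor$.

The vertex set has eleven classes. Their sizes are $m$ times the numbers in the first row of the table below, except that we remove one vertex from $M$. Thus $K=P\cup Q\cup M\cup N$ has $220m-1$ vertices. The terminals $x_i$ form $X_0\cup X_1\cup X_2$, and the terminals $y_i$ form $Y=Y_0\cup Y_1\cup Y_2$. We pair $X_0$ with $Y_0$, $X_1$ with $Y_2$, and $X_2$ with $Y_1$.

The edge between a vertex of class $A$ and a vertex of class $B$ is directed away from the former with probability $p(A,B)=1-p(B,A)$. For four classes $A$, these probabilities are the remaining rows of the table.
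$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
 &X_0&X_1&X_2&Y_0&Y_1&Y_2&P&Q&M&N&W\\ \hline
\text{size}&80&10&10&80&10&10&62&62&86&10&600\\ \hline
X_0&\frac12&0&\frac15&1&1&1&\frac1{10}&\frac9{10}&\frac12&\frac12&0\\
X_1&1&\frac12&1&1&1&1&\frac{19}{20}&0&0&0&0\\
X_2&\frac45&0&\frac12&1&1&1&0&0&1&0&0\\
P&\frac9{10}&\frac1{20}&1&\frac9{10}&0&0&\frac12&1&0&1&0
\end{array}
$$
Let $*$ exchange each $X_j$ with $Y_j$, exchange $P$ with $Q$, and fix the other classes. We impose the symmetry $p(A,B)=p(B^*,A^*)$, which is consistent with the table, and set $p(A,B)=1/2$ for $A,B\in\{M,N,W\}$. This determines $p$. The edges are oriented independently, with two exceptions. First, the edge between $x_i$ and $y_i$ is directed towards $x_i$. Second, for $x_i\in X_0$ and $v\in K$, we make $vy_i$ an edge exactly when $vx_i$ is an edge. This agrees with the probabilities, since $p(A,Y_0)=p(A,X_0)$ for each class $A\subseteq K$.

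Consider a path from $x_i$ to $y_i$ which avoids the other terminals. Its first and last internal vertices lie in $K$. If $x_i\in X_0$, they are distinct by the second exception. If $x_i\in X_1$, the first lies in $P$ and the last in $M$, and the path can leave $P$ only through $Q\cup N$. So it uses at least three vertices of $K$. By symmetry the same is true if $x_i\in X_2$. A linkage would therefore need $2\cdot80m+3\cdot20m>|K|$ vertices of $K$, and so none exists.

It remains to check the connectivity. Up to $O(1)$, the expected out-degrees in $X_0$, $X_1$, $X_2$ and $P$ are $252m$, $253.9m$, $255m$ and $257.5m$. Every other vertex has expected out-degree at least $300m-1$ into $W$. By symmetry and Chernoff's inequality, with high probability all in- and out-degrees are at least $(252-o(1))m$. Fix a small $\xi>0$. A union bound shows that with high probability, whenever $p(A,B)>0$, there is an edge from any set of at least $\xi m$ vertices of $A$ to any disjoint set of at least $\xi m$ vertices of $B$. Fix a tournament with both properties.

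Suppose that $(L,S,R)$ is a separation with $|S|<(252-30\xi)m$. Let $\mathcal L$ be the family of classes with at least $\xi m$ vertices in $L$, and define $\mathcal R$ likewise. The degree bound gives $|L|,|R|\geq11\xi m$, so both families are nonempty. We have $p(A,B)=0$ for all $A\in\mathcal L$ and $B\in\mathcal R$. The classes in neither family have total size at most $|S|+22\xi m<252m$. Hence $W$ is in one of the families, and by symmetry we may assume that $W\in\mathcal R$. This forces $\mathcal L\subseteq\{X_0,X_1,X_2,P\}$.

A class outside $\mathcal L$ with a positive entry in a row belonging to $\mathcal L$ is in neither family. We add up the sizes of such classes.
\begin{itemize}
\item If $\mathcal L$ contains $X_0$ and at least one of $X_1,P$, we get every class outside $\mathcal L\cup\{W\}$, and so at least $258m-1$ vertices.
\item If $\mathcal L$ contains $X_0$ but neither $X_1$ nor $P$, we get $Y\cup K$, which has $320m-1$ vertices.
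\item If $\mathcal L$ contains $X_2$ but not $X_0$, we get $X_0\cup Y\cup M$, which has $266m-1$ vertices.
\item If $\mathcal L$ is $\{X_1\}$, $\{P\}$ or $\{X_1,P\}$, we get $252m$, $252m$ or $262m$ vertices respectively.
\end{itemize}
Each case gives a contradiction. Since $\xi$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
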